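\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[]{Why do longer lists leave fewer blocking students?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonkoungou and Nesterov proved that allowing students to list more schools in the Gale-Shapley mechanism never raises the number of \textit{blocking students}, and sometimes lowers it. We give a short proof that uses only the definition of the algorithm. A student who does not block is either matched or outranked at every school she finds acceptable. Longer lists generate more applications, and more applications cannot reduce the size of either group.
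\end{abstract}

\maketitle

\section{Introduction}

Many school admissions systems limit the number of schools that a student may list. Several of them, including those of Chicago, Ghana, Newcastle and Surrey, have raised this limit while keeping the Gale-Shapley mechanism \citep{pathak2013}. The limit matters for fairness. A student can be turned away by every school on her list, although a school that she had no room to list leaves a seat empty or admits someone of lower priority. She is then a \textit{blocking student}.

The main theorem of \citet[Theorem 1]{bn2024} supports these reforms: with a higher limit there are never more blocking students, and there are sometimes fewer. The difficulty is that the sets of blocking students are not nested, since a reform can turn a matched student into a blocking one. Their proof, which already incorporates a simplification suggested by a referee, adds one school to one student's list at a time. It passes to the sequential version of the algorithm \citep{mcvitie1971}, follows the chain of rejections set off by the new application, distinguishes cases according to where the chain ends, and treats the students outside the chain separately.

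Our goal is to prove the theorem without any of these steps. We count the students who do \textit{not} block. Such a student is either matched or \textit{excluded}, meaning that every school she finds acceptable has enough applicants of higher priority to fill its seats. Additional applications cannot lower the number of filled seats, and they cannot rescue an excluded student. It only remains to check that every application made with short lists is also made with long lists, which takes one induction. The proof compares any two limits directly and invokes no theorem on stable matchings. It also gives an exact expression for the drop in the number of blocking students.

\textbf{Related literature.}
The ingredients of the proof have precedents. Our Lemma \ref{lem-applications} is a form of the classical fact that extending the lists of the proposing side benefits the receiving side \citep{gs1985}; see \cite{crawford1991} for related comparative statics. We prove it by the induction with which \cite{gs1962} established the optimality of their algorithm. Describing a school by the students who can no longer get into it is the cutoff approach of \cite{azevedo2016}. \cite{bn2024} observe that blocking students are unmatched (their Lemma 3), and they show that a non-blocking student outside a rejection chain remains non-blocking. What we add is the count of matched and excluded students, which makes it unnecessary to follow chains at all.

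Constrained school choice is studied by \cite{haeringer2009}, and \cite{bn2023} compare mechanisms by counting manipulating agents. Most recently, \cite{arribillaga2026} compare all mechanisms that are stable with respect to the truncated lists. They obtain a counting result for the school-optimal one. For the comparison with the student-optimal one under a tighter limit (their Theorem 4(iii)), they rely on the theorem of Bonkoungou and Nesterov. Our argument gives that inequality directly (Corollary \ref{cor-general}).

Section 2 sets up the model, Section 3 states the results, and Section 4 concludes. The proofs are in the Appendix.

\section{Model}

We work in the school choice model of \cite{balinski1999} and \cite{abdul2003}. Fix finite sets $I$ of students and $S$ of schools with $|I|>|S|\geq 2$. A \textbf{problem} $(P,\succ,q)$ specifies
\begin{itemize}
\item for each student $i$, a strict preference $P_i$ over $S\cup\{\emptyset\}$, where $\emptyset$ stands for being unmatched, and
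\item for each school $s$, a strict priority order $\succ_s$ over $I$ and a capacity $q_s\geq 1$.
\end{itemize}
We write $R_i$ for the weak version of $P_i$ and call $s$ \textbf{acceptable} to $i$ if $s\mathrel{P_i}\emptyset$. The \textbf{$m$-list} of student $i$ consists of her $m$ best acceptable schools, or all of them if she has fewer, in the order given by $P_i$.

A \textbf{matching} is a map $\mu:I\to S\cup\{\emptyset\}$ that sends at most $q_s$ students to each school $s$. A pair $(i,s)$ \textbf{blocks} $\mu$ if $s\mathrel{P_i}\mu(i)$ and $s$ has an empty seat or is assigned a student of lower priority than $i$. In that case $i$ is a \textbf{blocking student}. Unless stated otherwise, acceptability and blocking refer to the true preferences $P$ and not to the lists. A matching is \textbf{stable} if no pair blocks it and nobody is assigned to an unacceptable school. A \textbf{mechanism} selects a matching for every problem.

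\subsection{Mechanisms}
The constrained Gale-Shapley mechanism $GS^m$ runs the deferred acceptance algorithm of \cite{gs1962} on the $m$-lists.
\begin{itemize}
\item \underline{\textit{Step 1:}} Every student applies to the first school on her list, if there is one. Each school $s$ holds its $q_s$ applicants of highest priority, or all of them if there are fewer, and rejects the others.
\item \underline{\textit{Step $t>1$:}} Every student who has just been rejected applies to the next school on her list, if there is one. Each school chooses by the same rule from its new applicants and the students it holds.
\end{itemize}
After the first step without a rejection, each school is assigned the students it holds. Given a problem, we call this execution \textbf{run $m$} and denote its outcome by $\mu^m$. We let $A^m_s$ be the set of students who apply to $s$ at some step of run $m$.

\section{Comparison of Mechanisms}

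\subsection{Fairness by counting}
The criterion of comparison is the following.

\begin{definition}[\citealp{bn2024}]
A mechanism $\varphi'$ is \textbf{more fair by counting} than a mechanism $\varphi$ if the outcome of $\varphi'$ has (i) at most as many blocking students as that of $\varphi$ in every problem, and (ii) strictly fewer in some problem.
\end{definition}

Our proof rests on one further notion.

\begin{definition}
School $s$ is \textbf{closed} to student $i$ in run $m$ if $A^m_s$ contains at least $q_s$ students of higher priority than $i$ at $s$. Student $i$ is \textbf{excluded} in run $m$ if every school acceptable to her, whether on her list or not, is closed to her.
\end{definition}

Let $M^m$, $E^m$ and $B^m$ be the sets of matched, excluded and blocking students in run $m$. A small example shows how these sets respond to a reform.

\begin{example}
There are four students and three schools. Each school has one seat and the priority order $i_1\succ i_2\succ i_3\succ i_4$. The left table gives each student's acceptable schools, and the right table gives the results of runs $1$ and $2$.
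\begin{center}\upshape
\begin{tabular}{cccc}
$P_{i_1}$ & $P_{i_2}$ & $P_{i_3}$ & $P_{i_4}$\\ \midrule
$s_1$ & $s_1$ & $s_1$ & $s_2$\\
      & $s_2$ & $s_2$ & $s_1$\\
      &       &       & $s_3$
\end{tabular}
\qquad\qquad
\begin{tabular}{c|ccc}
$m$ & $M^m$ & $E^m$ & $B^m$\\ \midrule
$1$ & $i_1,i_4$ & none & $i_2,i_3$\\
$2$ & $i_1,i_2$ & $i_3$ & $i_4$
\end{tabular}
\end{center}
In run $1$, student $i_4$ obtains $s_2$, and both $i_2$ and $i_3$ block with that school. In run $2$, student $i_2$ takes this seat. This closes $s_2$ to $i_3$, who is now excluded. It also leaves $i_4$ unmatched, and she blocks with the empty school $s_3$. Neither the matched sets nor the blocking sets are nested. However, the \emph{number} of matched students does not fall, and the \emph{set} of excluded students does not shrink.
\end{example}

These last two properties hold in every problem, and they yield the theorem. The original statement assumes $k<|S|$; the case $k=|S|$ needs no extra work.

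\begin{theorem}[\citealp{bn2024}]\label{thm-main}
Let $1\leq \ell<k\leq |S|$. Then $GS^k$ is more fair by counting than $GS^\ell$.
\end{theorem}

\subsection{Consequences of the proof}
The count identifies exactly what a reform gains.

\begin{corollary}\label{cor-gap}
For every problem and all $\ell<k$,
\[
|B^\ell|-|B^k|=\bigl(|M^k|-|M^\ell|\bigr)+|E^k\setminus E^\ell|.
\]
The number of blocking students falls strictly if and only if some school fills more seats or some student becomes excluded.
\end{corollary}

The limits may also differ across students, and the matching for the longer lists need not be student-optimal. With common limits, the following inequality is due to \cite{arribillaga2026}.

\begin{corollary}\label{cor-general}
Fix a problem and limits $\ell_i\leq k_i$ for each student $i$. Let $\nu$ be the outcome of deferred acceptance on the $\ell_i$-lists. Let $\mu$ be any matching that is stable when each student $i$ finds only the schools on her $k_i$-list acceptable. Then, under the true preferences, $\mu$ has at most as many blocking students as $\nu$.
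\end{corollary}

\section{Conclusions}

Raising the limit on lists gives every school a weakly larger pool of applicants. The number of blocking students depends on these pools only through the seats they fill and the students they exclude, and so it cannot rise. The argument also shows what the criterion measures. A reform scores a gain when it fills an additional seat, but also when an unmatched student loses her last claim to a seat because better-placed students now apply for it.

\newpage

\section*{Appendix: Proofs}

\subsection*{Appendix A: Proof of Theorem \ref{thm-main}}

A student moves down her list until some school keeps her or the list ends. A school rejects a student only when it holds a full class of higher priority. Hence, in run $m$,
\begin{itemize}
\item[(a)] $i\in A^m_s$ if and only if $s$ is on the $m$-list of $i$ and $s\mathrel{R_i}\mu^m(i)$;
\item[(b)] school $s$ is assigned the $\min(q_s,|A^m_s|)$ students of highest priority in $A^m_s$.
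\end{itemize}
By (b), $s$ is closed to $i$ exactly when all its seats go to students of higher priority than $i$. So $(i,s)$ blocks $\mu^m$ if and only if $s\mathrel{P_i}\mu^m(i)$ and $s$ is not closed to $i$.

\begin{lemma}\label{lem-partition}
In any run, each student is exactly one of the following: matched, excluded, blocking.
\end{lemma}

\begin{proof}
A matched student is not excluded, because her own school is not closed to her. She does not block, because by (a) she applied to every school she prefers to her own, and by (b) these schools are closed to her. An unmatched student blocks if and only if some acceptable school is not closed to her, that is, if and only if she is not excluded.
\end{proof}

\begin{lemma}\label{lem-applications}
If $\ell\leq k$, then $A^\ell_s\subseteq A^k_s$ for every school $s$.
\end{lemma}

\begin{proof}
Suppose that $i$ applies to $s$ at step $t$ of run $\ell$ and, by induction, that all applications made before step $t$ are also made in run $k$. Any school $s'$ that $i$ prefers to $s$ rejected her before step $t$, in favor of $q_{s'}$ applicants of higher priority. These students also apply to $s'$ in run $k$, so $\mu^k(i)\neq s'$ by (b). Thus $s\mathrel{R_i}\mu^k(i)$. Since $s$ is on her $k$-list, (a) gives $i\in A^k_s$.
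\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-partition} and (b),
\begin{equation}\label{eq-count}
|B^m|=|I|-\sum_{s\in S}\min(q_s,|A^m_s|)-|E^m|.
\end{equation}
From run $\ell$ to run $k$, every set of applicants weakly grows by Lemma \ref{lem-applications}. So no term of the sum decreases, and a school closed to a student stays closed to her, which gives $E^\ell\subseteq E^k$. Therefore $|B^k|\leq|B^\ell|$.

For a strict inequality, give every school one seat, and let all students find exactly $s_1,\dots,s_k$ acceptable, in this order. In run $k$, an unmatched student has been rejected by all her acceptable schools and is excluded, so nobody blocks. In run $\ell$, at most $\ell<|I|$ students are matched, and any unmatched student blocks with the empty school $s_k$.
\end{proof}

\subsection*{Appendix B: Proofs of Corollaries \ref{cor-gap} and \ref{cor-general}}

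\begin{proof}[Proof of Corollary \ref{cor-gap}]
The sum in \eqref{eq-count} equals $|M^m|$. Subtract \eqref{eq-count} for $m=k$ from \eqref{eq-count} for $m=\ell$ and use $E^\ell\subseteq E^k$. The last claim follows because no school fills fewer seats in run $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-general}]
Define the applicants of $s$ under $\mu$ by property (a): they are the students $i$ who have $s$ on their $k_i$-list and satisfy $s\mathrel{R_i}\mu(i)$. By stability, they include all students assigned to $s$, and if one of them is not assigned to $s$, then $s$ is filled with students of higher priority. So (b) holds as well. Appendix A derives $|B^k|\leq|B^\ell|$ from the steps of run $\ell$ and from properties (a) and (b) alone for run $k$. About the lists, it uses only that each is an initial segment of the student's acceptable schools and that her second list contains her first. The argument therefore applies with $\nu$ and $\mu$ in place of $\mu^\ell$ and $\mu^k$.
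\end{proof}

\end{document}
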